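\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ck}{\mathcal{C}^k}

\title{Extending $k$-regulous functions from surfaces\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Banecki's theorem that $k$-regulous functions extend from a non-singular real affine surface to a non-singular ambient variety. The extension is given by an explicit formula, obtained from Taylor expansion and \L ojasiewicz's inequality. As a supplement, we give a self-contained proof of his later theorem in arbitrary dimension.
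\end{abstract}

\section{Introduction}

\emph{Our terminology for real algebraic varieties is that of \cite{BCR}. We write $\RR(X)$ for the ring of regular functions on $X$ and $\Z(g)$ for the real zero set of $g$. The letter $k$ stands for a non-negative integer.}

There are two natural ways to say that a function on a non-singular algebraic set $X\subset\R^n$ is rational and of class $\Ck$. Both appear in the work of Fichou, Huisman, Mangolte and Monnier \cite{FHMM}. One can impose the condition on $X$ itself, or ask for an extension which satisfies it on $\R^n$. We use the intrinsic version:

\begin{defi}
A real function on a non-singular irreducible real affine variety $X$ is \emph{$k$-regulous} if it is of class $\Ck$ and is regular on some non-empty Zariski open subset. These functions form a ring $\RR^k(X)$.
\end{defi}

Comparing the two versions is an extension problem. Koll\'ar and Nowak \cite{KN} solved it for $k=0$, and Banecki \cite{B1} solved it for surfaces and every $k$:

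\begin{mainthm}\label{thmA}
Let $X\subset Y$ be non-singular irreducible real affine varieties, with $X$ Zariski closed in $Y$ and $\dim X=2$. For every $f\in\RR^k(X)$ there is $F\in\RR^k(Y)$ with $F|_X=f$.
\end{mainthm}

We know of two earlier proofs, which are also the two cited in the recent paper \cite{CMS}. The original one \cite{B1} decomposes $f$ into so-called $\RR^k$-flat functions, using resolution of singularities and estimates for divisorial valuations. The second \cite{B2}, also due to Banecki, is much shorter and works in every dimension. It starts from \cite[Proposition 2.2]{B3}, which supplies a polynomial map $X\times\R^{n-\dim X}\to\R^n$ inducing a surjection between certain local rings. This yields extensions to constructible neighbourhoods. They are glued using two further results: closed constructible sets are zero sets of $k$-regulous functions, and the weak regulous Nullstellensatz holds \cite[Th\'eor\`eme 6.4, Corollaire 4.4, Proposition 5.23]{FHMM}.

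Our proof of Theorem \ref{thmA} needs none of these tools. Write $f=p/q$, where $q$ has finitely many zeros on $X\subset\R^n$. Near one of them, say the origin, $X$ is a graph over the $(x_1,x_2)$-plane. The extension of $f$ which is constant on the fibres of the projection is $\Ck$, but usually not rational. However, Taylor's formula gives regular extensions $P,Q$ of $p,q$ which are constant on the fibres up to multiples of $x_1^N$ and $x_2^N$. For large $N$ these errors are negligible compared with $q$. If $H=0$ is an equation of $X$, it follows that
\[
\frac{PQ}{Q^2+H^2(x_1^{2N}+x_2^{2N})}
\]
is a $\Ck$ extension of $f$ to a Zariski neighbourhood of the origin. A partition of unity completes the proof.

In higher dimensions Taylor's formula can be replaced by a generic projection. This gives a self-contained proof of the theorem of \cite{B2}, again without the constructible topology:

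\begin{mainthm}\label{thmB}
Theorem \ref{thmA} holds for $X$ of any dimension.
\end{mainthm}

Several ingredients come from earlier work. Adding an equation of the subvariety to a denominator is a device from \cite[Proposition 10]{KN} and \cite[Section 4]{B1}. Dividing both terms of a perturbed fraction by the unperturbed denominator is the computation of \cite[Lemma 2.2]{B2}. Lemmas \ref{loj} and \ref{poles} and the gluing argument are standard, and we include their proofs. Lemma \ref{projection}, which is needed only for Theorem \ref{thmB}, is a simple form of the presentation lemmas of Lindel and Gabber \cite{Lindel,CTHK}. The idea of applying a statement of that type to the extension problem is Banecki's \cite{B2}.

\section{Preliminaries}

\emph{In what follows $X\subset\R^n$ is a non-singular irreducible algebraic set of dimension $d$, with ideal $\I(X)\subset\R[x]=\R[x_1,\dots,x_n]$. We fix $f\in\RR^k(X)$ and a polynomial $H$ with $\Z(H)=X$.}

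\subsection{Local coordinates}\label{coordinates}

We recall some basic facts from \cite[Chapters 2 and 3]{BCR}. The set $X$ is a smooth manifold, in which every non-empty Zariski open subset is dense for the Euclidean topology. Identities between continuous functions may therefore be checked on such a subset. A $k$-regulous function is semialgebraic, since its graph is the closure of the graph of a regular function.

When working near a point of $X$, we move it to the origin and denote by $\OO$ the local ring of $X$ there. Elements of $\OO$ are represented by quotients of polynomials whose denominators do not vanish at $0$. We call linear coordinates \emph{adapted} if the projection
\[
\pi=(x_1,\dots,x_d):\R^n\to\R^d
\]
is injective on the tangent space $T_0X$. In that case $x_1,\dots,x_d$ generate the maximal ideal of $\OO$. Moreover, the inverse function theorem gives an open ball $D\subset\R^d$ centred at $0$ and a $\mathcal{C}^\infty$ semialgebraic map
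\[
\varphi:D\to X,\qquad \varphi(0)=0,\qquad \pi\circ\varphi=\mathrm{id}_D.
\]

\subsection{\L ojasiewicz's inequality}

We use the inequality in the following form (compare \cite[Lemme 5.1]{FHMM}).

\begin{lem}\label{loj}
Let $\Omega\subset\R^m$ be open and semialgebraic, let $g$ be a polynomial, and let $u$ be a semialgebraic $\Ck$ function on $\Omega\setminus\Z(g)$. For all sufficiently large $N$, the function $g^Nu$, extended by zero, is $\Ck$ on $\Omega$.
\end{lem}

\begin{proof}
For $k=0$ this is \cite[Proposition 2.6.4]{BCR}. Let $k\geq1$ and let $N$ be large. At a point $b\in\Omega\cap\Z(g)$, the case $k=0$ gives $g^Nu=g\cdot g^{N-1}u=o(\|x-b\|)$. So the first partial derivatives of $g^Nu$ exist and vanish at $b$. Off $\Z(g)$ they are
\[
N(\partial_ig)\,g^{N-1}u+g^N\partial_iu.
\]
Both $u$ and $\partial_iu$ are semialgebraic and $\mathcal{C}^{k-1}$. By induction on $k$, the displayed function extended by zero is $\mathcal{C}^{k-1}$.
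\end{proof}

\subsection{Plan of the paper}

Both theorems reduce to the construction of the following objects.

\begin{defi}
A \emph{local extension} of $f$ at $a\in X$ is a $\Ck$ function on a Zariski open neighbourhood $U$ of $a$ in $\R^n$ which equals $f$ on $X\cap U$ and is regular on some Zariski open subset of $U$ meeting $X$.
\end{defi}

In Section \ref{surfaces} we construct local extensions for $d=2$. Section \ref{general} treats arbitrary $d$ and is not needed for Theorem \ref{thmA}. Section \ref{discussion} comments on the method. We first carry out the reduction.

\begin{proof}[Proof of Theorem \ref{thmA}]
Realise $Y$ as an algebraic subset of $\R^n$. By Proposition \ref{local2} below, $f$ has a local extension at every point of $X$. The Zariski topology is Noetherian, so the domains of finitely many of them, $F_1,\dots,F_s$, cover $X$. Write these domains as $\R^n\setminus\Z(g_i)$ with $g_i\in\R[x]$. By Lemma \ref{loj} there is $N\geq1$ such that every $g_i^{2N}F_i$, extended by zero, is $\Ck$ on $\R^n$. Put
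\[
F:=\frac{g_1^{2N}F_1+\dots+g_s^{2N}F_s}{g_1^{2N}+\dots+g_s^{2N}+H^2}.
\]
The denominator has no zeros, so $F$ is $\Ck$ on $\R^n$. On $X$ we have $H=0$ and $g_i^{2N}F_i=g_i^{2N}f$, so $F|_X=f$.

Each $F_i$ is regular on a Zariski open set meeting $X$. The function $F$ is regular on the intersection of these sets, which meets $X$ because $X$ is irreducible. In particular this intersection meets $Y$, and so $F|_Y\in\RR^k(Y)$.
\end{proof}

\section{Local extensions in dimension 2}\label{surfaces}

The assumption on the dimension enters through the following well-known fact (compare \cite[Proposition 3.5]{FHMM} and \cite[Proposition 4.18]{Monnier}).

\begin{lem}\label{poles}
If $d=2$, there are polynomials $p,q$ such that $qf=p$ on $X$ and $q$ has only finitely many zeros on $X$.
\end{lem}

\begin{proof}
Regard $f$ as an element of the fraction field of $A=\R[x]/\I(X)$, and consider the non-zero ideal $\mathfrak d=\{q\in A:qf\in A\}$. It suffices to show that $\Z(\mathfrak d)$ is finite, for then the sum of the squares of generators of $\mathfrak d$ can serve as $q$.

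If it is infinite, it contains an irreducible curve $C$, whose ideal $\mathfrak p\supset\mathfrak d$ has height one. As $X$ is non-singular, $A_{\mathfrak p}$ is a discrete valuation ring. It does not contain $f$, so $1/f$ lies in its maximal ideal. Thus $uf=v$ with $u\in\mathfrak p$ and $v\in A\setminus\mathfrak p$. By continuity this identity holds at every point of $X$. Hence $v$ vanishes on $C$, which contradicts $v\notin\mathfrak p$.
\end{proof}

\begin{prop}\label{local2}
If $d=2$, then $f$ has a local extension at every point of $X$.
\end{prop}

\begin{proof}
We work at the origin in adapted coordinates. Take $\pi$ and $\varphi:D\to X$ from Section \ref{coordinates}, and $p,q$ from Lemma \ref{poles}. Shrink $D$ so that $q\circ\varphi$ has no zeros in $D\setminus\{0\}$. By Lemma \ref{loj}, applied with $g=x_i$, there is $N\geq1$ such that the two functions
\[
e_i:=\frac{x_i^N}{q\circ\varphi}\ \text{ on }D\setminus\{0\},\qquad e_i(0):=0\qquad(i=1,2)
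\]
are $\Ck$ on $D$.

\medskip\noindent\emph{Step 1: the formula.}
Iterating the equality $\OO=\R+x_1\OO+x_2\OO$ gives Taylor's formula in $\OO$:
\[
\OO=\R[x_1,x_2]+(x_1,x_2)^{2N}\OO=\R[x_1,x_2]+x_1^N\OO+x_2^N\OO .
\]
Apply it to $p$ and $q$. We obtain a Zariski open neighbourhood $U$ of $0$ in $\R^n$ and functions
\begin{equation}\label{taylor}
P=p_0+x_1^NP_1+x_2^NP_2,\qquad Q=q_0+x_1^NQ_1+x_2^NQ_2,
\end{equation}
with $p_0,q_0\in\R[x_1,x_2]$ and $P_i,Q_i\in\RR(U)$, such that $P=p$ and $Q=q$ on $X\cap U$. Remove from $U$ the finitely many zeros of $q|_X$ other than $0$. Then shrink $D$ so that $\varphi(D)\subset U$; this does not affect the choice of $N$.

Put $L=\pi^{-1}(0)$ and define
\[
F:=\frac{PQ}{Q^2+H^2(x_1^{2N}+x_2^{2N})}\qquad\text{on }U\setminus L.
\]
A zero of the denominator in $U\setminus L$ would satisfy $H=Q=0$, so it would be one of the removed points. Hence $F$ is regular on $U\setminus L$. This set meets $X$, and on the intersection $F=pq/q^2=f$.

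\medskip\noindent\emph{Step 2: smoothness along $L$.}
The set $W=U\cap\pi^{-1}(D)$ is a Euclidean open neighbourhood of $U\cap L$. The $\mathcal{C}^\infty$ map
\[
r:=\varphi\circ\pi:W\to X\cap U
\]
preserves the coordinates $x_1$ and $x_2$, and $P\circ r=p\circ r$. So \eqref{taylor} gives
\[
P=p\circ r+\sum_{i=1}^2x_i^N(P_i-P_i\circ r)\qquad\text{on }W,
\]
and likewise for $Q$. On $W\setminus L$ we may divide by $q\circ r$, and we get
\[
\frac{P}{q\circ r}=f\circ r+\alpha,\qquad
\frac{Q}{q\circ r}=1+\beta,\qquad
\frac{H^2(x_1^{2N}+x_2^{2N})}{(q\circ r)^2}=\gamma,
\]
where, writing $e_i$ also for $e_i\circ\pi$,
\[
\alpha=\sum_{i=1}^2e_i\,(P_i-P_i\circ r),\qquad
\beta=\sum_{i=1}^2e_i\,(Q_i-Q_i\circ r),\qquad
\gamma=H^2(e_1^2+e_2^2).
\]
Consequently
\begin{equation}\label{smooth}
F=\frac{(f\circ r+\alpha)(1+\beta)}{(1+\beta)^2+\gamma}\qquad\text{on }W\setminus L.
\end{equation}
The functions $f\circ r$, $\alpha$, $\beta$, $\gamma$ are $\Ck$ on all of $W$, and the denominator in \eqref{smooth} equals $1$ on $W\cap L$. So \eqref{smooth} extends $F$ to a $\Ck$ function on $U$. By continuity this function equals $f$ on all of $X\cap U$.
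\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Proof of Theorem \ref{thmB}}\label{general}

Now $d$ is arbitrary and $0\in X$. In adapted coordinates, the local ring $R$ of $\R^d$ at the origin is a subring of $\OO$ via $\pi$. The following lemma takes the place of Taylor's formula.

\begin{lem}\label{projection}
Let $q\in\R[x]\setminus\I(X)$ satisfy $q(0)=0$. There are adapted coordinates in which $\OO=R+q\OO$.
\end{lem}

\begin{proof}
Let $J=\I(X)+(q)$. Its complex zero set $V\subset\CC^n$ has dimension less than $d$. Let $C$ be the union of $T_0X\otimes\CC$ and the Zariski closure of $\CC\cdot V$. This is an algebraic cone of dimension $d$, stable under conjugation.

Choose $d$ real linear forms in turn, each not identically zero on any positive-dimensional component of the cone cut out in $C$ by its predecessors. Their only common zero in $C$ is the origin. In particular they are independent on $T_0X$, so we can take them as the first $d$ of a system of adapted coordinates. Put $\mathfrak a=(x_1,\dots,x_d)$ and $\mathfrak n=(x_1,\dots,x_n)$ in $\R[x]$.

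The real polynomials vanishing on $C$ form a homogeneous ideal with complex zero set $C\supset V$. By Hilbert's Nullstellensatz, some power $K$ of this ideal lies in $J$, and $\mathfrak n^N\subset K+\mathfrak a$ for some $N$. Since $K$ is homogeneous, every monomial of degree at least $N$ is congruent modulo $J$ to a sum $\sum_{i\leq d}x_ib_i$ with all $b_i$ of smaller degree. Thus $M=\R[x]/J$ is generated over $\R[x_1,\dots,x_d]$ by the monomials of degree less than $N$.

As the coordinates are adapted, $\mathfrak n=\mathfrak a+\I(X)+\mathfrak n^2$. The image of $\mathfrak n$ in $M/\mathfrak aM$ therefore equals its own square. It is also nilpotent, so it is zero and $M/\mathfrak aM=\R$. By Nakayama's lemma, $1$ generates the finite $R$-module $R\otimes_{\R[x_1,\dots,x_d]}M$. Hence every polynomial is congruent modulo $q\OO$ to an element of $R$. If the polynomial does not vanish at $0$, that element is a unit of $R$, because $q(0)=0$. Taking quotients gives $\OO=R+q\OO$.
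\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The gluing argument for Theorem \ref{thmA} does not depend on $d$, so it is enough to find a local extension at $0$. We show that locally $f$ is the sum of a regular function and a $k$-regulous function of $x_1,\dots,x_d$.

Write $f=p/q$ with polynomials $p$ and $q\notin\I(X)$. If $q(0)\neq0$, then $p/q$ is a local extension. Otherwise apply Lemma \ref{projection} to $q^2$, and write $q=g+q^2u$ with $g\in R$ and $u\in\OO$. Then $g=q(1-qu)$ generates $q\OO$. It follows that $gf\in\OO=R+g\OO$, that is,
\begin{equation}\label{split}
f=\frac bg+w,\qquad b\in R,\quad w\in\OO.
\end{equation}
Choose a Zariski open neighbourhood $U$ of $0$ in $\R^n$ such that $w$ is represented by a regular function on $U$ and $\pi|_{X\cap U}$ is a local diffeomorphism.

Next we lift the zeros of $g$ to $X$. Pick $\psi_1,\dots,\psi_n\in R$ with $\psi_j\equiv x_j$ modulo $g\OO$, taking $\psi_j=x_j$ for $j\leq d$. The map $\psi=(\psi_1,\dots,\psi_n)$ satisfies $\psi(0)=0$ and $\pi\circ\psi=\mathrm{id}$. For $h\in\I(X)$ we have
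\[
h\circ\psi\in R\cap g\OO=gR.
\]
The equality holds because $R$ and $\OO$ have the same completion $\widehat R=\R[[x_1,\dots,x_d]]$, and $R\cap I\widehat R=I$ for every ideal $I$ of a Noetherian local ring $R$ \cite[Theorems 7.5 and 8.14]{Matsumura}. Apply this to finitely many generators $h$ of $\I(X)$. We obtain a Zariski open neighbourhood $E$ of $0$ in $\R^d$ on which $b$, $g$, $\psi$ are regular and such that
\[
\psi(E\cap\Z(g))\subset X\cap U.
\]

Given $y\in E\cap\Z(g)$, let $\varphi_y$ be the smooth local inverse of $\pi|_X$ with $\varphi_y(y)=\psi(y)$. Near $y$ and off the nowhere dense set $\Z(g)$, equation \eqref{split} shows that $b/g$ equals the $\Ck$ function $(f-w)\circ\varphi_y$. So $b/g$ extends to a $\Ck$ function $G$ on $E$.

The function $G\circ\pi+w$ is $\Ck$ on $U\cap\pi^{-1}(E)$. It is regular on the subset where $g\circ\pi\neq0$, which meets $X$, and it agrees with $f$ on $X\cap U\cap\pi^{-1}(E)$ by \eqref{split} and continuity. It is therefore a local extension of $f$.
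\end{proof}

\section{Discussion}\label{discussion}

In the local construction of \cite[Section 4]{B1}, the extended denominator vanishes only at points of $X$. Smoothness is then deduced from flatness estimates, and this is why $f$ must first be decomposed. In Proposition \ref{local2} the denominator may vanish along all of $U\cap L$. Near this set $f\circ r$ is already $\Ck$, so no estimate on the derivatives of $f$ is needed. The price is that our extension may fail to be regular at points outside $X$.

The proof of Proposition \ref{local2} works in any dimension, with $x_1,\dots,x_d$ in place of $x_1,x_2$, provided that $f$ is regular outside a finite set. For other functions the exponent $N$ need not exist: on $\R^3$, no quotient $x_3^N/(x_1^2+x_2^2)$ is bounded near the origin. This is the reason for Lemma \ref{projection}.

The other results of \cite{B1}, on sums of squares and on the smoothness of the products $p^lf^m$, rest on the theory of $\RR^k$-flat functions. We have not reproved them here.

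\end{document}
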